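\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}
\def\L{\mathcal{L}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\eps{\varepsilon}

\title[Randomly switching boundary conditions]{Parabolic equations with randomly switching boundary conditions: moment and pathwise perspectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Statistics of a parabolic PDE with randomly switching boundary conditions are usually computed from a hierarchy of deterministic boundary value problems (BVPs). Lawley derived this hierarchy under a priori regularity assumptions on the random solution. We remove these assumptions for uniformly elliptic operators on bounded Lipschitz domains, and we prove the converse. Allowing measurable coefficients, arbitrary closed Dirichlet sets and non-local Robin conditions, we show that the random solution exists and that its moments are the unique solution of the hierarchy. We then study a randomly switching thermostat, for which Lawley left the assumptions unverified. We verify them, and we prove that under fast switching every nonzero solution grows exponentially almost surely if and only if the feedback strength exceeds $4/\pi$. The almost sure growth was previously supported by formal asymptotics.
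\end{abstract}

\smallskip
\noindent\textbf{keywords.} random PDE, randomly switching boundary, moment hierarchy, non-local boundary condition, Lyapunov exponent.
\smallskip

\section{Introduction}

Boundary conditions that change at random times are used to model neurotransmitter release, insect breathing and reactions at gated receptors \cite{BL15,Col26,Law16,LMR15}. The main tool for computing statistics of such models is a hierarchy of boundary value problems (BVPs), whose $M$-th level is posed on the $M$-fold product of the domain and gives the $M$-th moment. Bressloff and Lawley \cite{BL15} derived the hierarchy for one example, and Lawley \cite[Theorem 1]{Law16} proved it in general under six assumptions on the random solution.

Besides existence, these assumptions require that the solution is $C^2$ up to the boundary (Assumption 1), that it and its first two spatial derivatives obey a deterministic interior bound (Assumption 5), and that its gradient has an integrable bound near the Neumann and Robin boundary (Assumption 6). They are checked in \cite{Law16} for the heat equation on an interval with local boundary conditions. The last two are left open there for a thermostat model with non-local conditions. The first is false for a gated window in dimension $d\ge2$, as we show below. Moreover, the theorem does not say that the hierarchy determines the moments.

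Our aim is a theorem whose hypotheses concern only the data. In section~\ref{moments} we consider uniformly elliptic operators with measurable coefficients on a bounded Lipschitz domain. In each state of the environment, a Dirichlet condition holds on an arbitrary closed part of the boundary and a possibly non-local Robin condition holds on the rest. We prove that the random solution exists, that it obeys a bound independent of the switching, and that its moments are the unique solution of the hierarchy (Theorem~\ref{main}). For regular data the hierarchy holds pointwise (Theorem~\ref{classical}).

In section~\ref{paths} we turn to individual realizations of the thermostat, since growth of moments does not imply growth of typical solutions. We find the exact range of feedback strengths for which fast switching causes almost sure blowup, and we identify the limiting growth rate (Theorem~\ref{blowup}).

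Several earlier works are close to ours. Expectations of randomly switched semigroups go back to Griego and Hersh \cite{GH69}. Existence and long time behavior for switching boundary conditions are studied in \cite{BCM,LMR15}. Klimasara, Mackey, Tomski and Tyran-Kami\'nska \cite{KMTT} obtain moment equations of all orders for switched stochastic semigroups on $L^1$. Their semigroups are linear and preserve positivity and mass, so inhomogeneous boundary data and negative feedback are excluded. Colantoni \cite{Col26} treats the averaged Feynman--Kac semigroup for a switching local Robin coefficient on a $C^2$ domain. Our measure-valued boundary condition is modeled on the deterministic one of Arendt, Kunkel and Kunze \cite{AKK}. For the thermostat, Lawley \cite{Law18} proved growth of the mean under additional assumptions, and argued for almost sure growth by formal asymptotics. Fast switching expansions of Lyapunov exponents are known for cooperative ODEs \cite{MS}, but the thermostat is neither finite-dimensional nor cooperative.

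Sections~\ref{moments} and~\ref{paths} are followed by a short discussion. An appendix contains two estimates and the regularity results that we quote.

\section{Moment perspective}\label{moments}

\subsection{Existence and uniqueness for the hierarchy}

Let $U\subset\R^d$ be a bounded Lipschitz domain with outward normal $\nu$ and surface measure $dS$ (counting measure if $d=1$). Let $J(t)$ be a right-continuous Markov chain on a finite set $I$ with generator $Q=(q_{ij})$. For each $i\in I$, let
\[
\L_iu=\nabla\cdot(A_i\nabla u)+b_i\cdot\nabla u+s_iu,
\]
where the coefficients are bounded and measurable and $A_i(x)y\cdot y\ge\theta|y|^2$ for some $\theta>0$. The matrices $A_i$ need not be symmetric. Let $D_i\subset\partial U$ be any closed set, and put $N_i=\partial U\setminus D_i$ and $O_i=\bar U\setminus D_i$. While $J(t)=i$, we impose
\begin{equation}\label{pde}
\partial_tu=\L_iu\ \text{ in }U,\qquad u=G_i\ \text{ on }D_i,\qquad \nu\cdot A_i\nabla u=g_i+K_iu\ \text{ on }N_i.
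\end{equation}
Here $G_i$ is Lipschitz on $\bar U$, $g_i$ is bounded and Borel, and
\[
K_iu(x)=\int_{\bar U}u(y)\,\mu_i(x,dy)
\]
for a Borel kernel of signed measures with $\sup_x|\mu_i|(x,\bar U)<\infty$. Point masses are allowed. The initial condition is $u_0\in L^\infty(U)$.

Let $V_i$ be the closure in $H^1(U)$ of the $H^1$ functions that vanish near $D_i$. Write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and set
\[
\mathcal{E}_i(u,\varphi)=\int_U\big[A_i\nabla u\cdot\nabla\varphi-(b_i\cdot\nabla u+s_iu)\varphi\big]\,dx.
\]
A \emph{path} is a right-continuous function $j:[0,\infty)\to I$ with finitely many jumps in bounded intervals. A \emph{solution along $j$} is a function $u$ that, for every $T$, is bounded on $\bar U\times(0,T]$, belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$ and satisfies $u(0)=u_0$. On each open time interval where $j\equiv i$, we require that $u$ is continuous in $(x,t)$ for $x\in O_i$, that $u=G_i$ on $D_i$, that $u(t)-G_i\in V_i$ for a.e.\ $t$, and that
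\begin{equation}\label{weak}
\frac{d}{dt}\<u,\varphi\>+\mathcal{E}_i(u,\varphi)=\int_{N_i}(g_i+K_iu)\varphi\,dS\qquad\text{for all }\varphi\in V_i.
\end{equation}
Pointwise values at jump times play no role and are disregarded.

For $x=(x_1,\dots,x_M)\in\bar U^M$, define
\begin{equation}\label{v}
v_i^M(x,t)=\E\Big[1_{J(t)=i}\prod_{m=1}^Mu(x_m,t)\Big],\qquad v_i^0(t)=\P(J(t)=i).
\end{equation}
Let $\hat x_m$ denote $x$ with $x_m$ removed, and let an index $m$ on an operator mean that it acts on $x_m$. The hierarchy is
\begin{alignat}{2}
\partial_tv_i^M&=\sum_{m=1}^M\L_i^mv_i^M+\sum_{j\in I}q_{ji}v_j^M,\qquad&&x\in U^M,\label{h1}\\
v_i^M&=G_i(x_m)v_i^{M-1}(\hat x_m,t),&&x_m\in D_i,\label{h2}\\
\nu\cdot A_i\nabla_mv_i^M&=g_i(x_m)v_i^{M-1}(\hat x_m,t)+K_i^mv_i^M,\qquad&&x_m\in N_i,\label{h3}
\end{alignat}
with $v_i^0$ as in \eqref{v} and $v_i^M(x,0)=\P(J(0)=i)\prod_mu_0(x_m)$. A family $\{v_i^M\}$ with these initial values \emph{solves the hierarchy} if the following hold for all $M\ge1$, $i\in I$ and $T>0$.
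\begin{enumerate}[(H1)]
\item The function $v_i^M$ is bounded on $\bar U^M\times(0,T]$, is continuous on $O_i^M\times(0,T]$, and belongs to $C([0,T];L^2(U^M))\cap L^2(0,T;H^1(U^M))$.
\item For each $m$, the function $v_i^M-G_i(x_m)v_i^{M-1}(\hat x_m,t)$ vanishes when $x_m\in D_i$. As a function of $x_m$, it lies in $V_i$ for a.e.\ $(\hat x_m,t)$.
\item If $\varphi(x)=\prod_m\varphi_m(x_m)$ with all $\varphi_m\in V_i$, then
\begin{multline*}
\frac{d}{dt}\<v_i^M,\varphi\>+\sum_m\int_{U^{M-1}}\mathcal{E}_i^m(v_i^M,\varphi)\,d\hat x_m=\sum_jq_{ji}\<v_j^M,\varphi\>\\
+\sum_m\int_{U^{M-1}}\int_{N_i}\big(g_i(x_m)v_i^{M-1}+K_i^mv_i^M\big)\varphi\,dS(x_m)\,d\hat x_m.
\end{multline*}
\end{enumerate}

\begin{theorem}[Characterization of moments]\label{main}
\leavevmode
\begin{enumerate}[(a)]
\item There is exactly one solution along every path. It satisfies
\begin{equation}\label{bound}
|u(x,t)|\le Ce^{Ct}(1+\|u_0\|_\infty),\qquad x\in\bar U,\ t>0,
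\end{equation}
with $C$ independent of the path. The solution along $J$ is jointly measurable and adapted to $J$.
\item The moments \eqref{v} solve the hierarchy.
\item The hierarchy has no other solution.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{bound}, the variables $\<u(t),\varphi\>$ are bounded, so their joint laws are determined by their moments. The hierarchy therefore determines the full law of $(J(t),u(t))$.
\end{remark}

\begin{proof}
All supremum bounds come from Lemma~\ref{sup} in the Appendix. To apply it, note that if $w-G_i\in V_i$ and $\kappa\ge\|G_i\|_\infty$, then $(w-\kappa)_+\in V_i$. Indeed, if $\psi_n\to w-G_i$ in $H^1$ and $\psi_n$ vanishes near $D_i$, then $(\psi_n+G_i-\kappa)_+$ vanishes near $D_i$ and converges to $(w-\kappa)_+$. Thus the same truncation is an admissible test function in every state. We also use the usual chain rule $\frac{d}{dt}\|(w-\kappa)_+\|^2=2\<\partial_tw,(w-\kappa)_+\>$, which follows by mollifying in time.

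\emph{Existence and uniqueness along a path.} Suppose first that $j\equiv i$, and let $T\le1$. Given a bounded Borel function $\tilde u$ on $\bar U\times(0,T]$, replace $s_iu$ and $K_iu$ in \eqref{weak} by $s_i\tilde u$ and $K_i\tilde u$. By Lions' theorem \cite[Chapter XVIII]{DL}, this problem has a unique solution $u$ with $u(0)=u_0$, $u-G_i\in L^2(0,T;V_i)$ and $\partial_tu\in L^2(0,T;V_i')$. It is bounded, by Lemma~\ref{sup} applied to $\pm u$. By (R1) in the Appendix, it has a version that is continuous on $O_i\times(0,T]$. We set it equal to $G_i$ on $D_i$.

If $u_1,u_2$ correspond to $\tilde u_1,\tilde u_2$, then Lemma~\ref{sup} with $\kappa_0=0$ gives
\[
\sup|u_1-u_2|\le CT^{1/(d+2)}\sup|\tilde u_1-\tilde u_2|.
\]
The left side is a true supremum over $\bar U\times(0,T]$, because $u_1-u_2$ is continuous on $O_i$ and zero on $D_i$. Hence $\tilde u\mapsto u$ is a contraction for small $T$, independently of $u_0$. Iterating, and concatenating at the jump times, gives a unique solution along every path.

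\emph{Bounds.} Let $X(t)$ be the maximum of $\|u_0\|_\infty$, $\max_i\|G_i\|_\infty$ and $\sup_{\bar U\times(0,t]}|u|$. Test \eqref{weak} with $(u-\kappa)_+$ for $\kappa\ge X(t)$, and argue likewise for $-u$. Since $u$ is continuous in $L^2$, the resulting inequality holds on all of $[t,t+T]$, regardless of the jumps. Lemma~\ref{sup} gives
\[
X(t+T)\le X(t)+CT^{1/(d+2)}\big(1+X(t+T)\big),\qquad T\le1,
\]
with $C$ independent of $t$ and of the path. Fixing $T$ with $CT^{1/(d+2)}\le1/2$ and iterating proves \eqref{bound}.

Next, test \eqref{weak} with $u-G_i$ on an interval in $[0,T]$ where $j\equiv i$. By \eqref{bound}, the integral of $\|\nabla u\|^2$ over that interval is at most a constant $C_T$ independent of the path. If $n_T$ is the number of jumps in $[0,T]$, then
\begin{equation}\label{energy}
\int_0^T\|u(t)\|_{H^1}^2\,dt\le C_T(1+n_T).
\end{equation}

\emph{Measurability.} Fix the sequence of states visited in $[0,T]$, and let the jump times converge to distinct limits. The corresponding solutions are bounded by \eqref{bound} and \eqref{energy}. By (R1), they are equicontinuous on compact subsets of $O_i$ times each open interval where the limiting path equals $i$. By \eqref{weak}, the functions $\<u(t),\varphi\>$ with $\varphi\in C_c^\infty(U)$ are equicontinuous on $[0,T]$. Every subsequential limit is therefore the solution along the limiting path. So $u(x,t)$ is jointly continuous in $x$, $t$ and the jump times, provided $t$ is not a jump time and $x\in O_{j(t)}$. This gives joint measurability. Adaptedness follows from uniqueness, and (a) is proved.

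\emph{The moments solve the hierarchy.} A given time is almost surely not a jump time of $J$. The continuity statements in (H1) thus follow from \eqref{bound} and bounded convergence. Since $\E n_T<\infty$, \eqref{bound} and \eqref{energy} show that \eqref{v} is a Bochner integral in $L^2(0,T;H^1(U^M))$. This proves (H1). In the same way, (H2) follows from
\[
v_i^M-G_i(x_m)v_i^{M-1}=\E\Big[1_{J(t)=i}\,\big(u(x_m,t)-G_i(x_m)\big)\prod_{l\ne m}u(x_l,t)\Big].
\]

For (H3), put $Y(t)=\prod_m\<u(t),\varphi_m\>$. This process is continuous, adapted and bounded on $[0,T]$. While $J\ne i$, the $\varphi_m$ need not be admissible test functions, but we do not differentiate $Y$ then. While $J=i$, it is absolutely continuous, with
\[
Y'=\sum_m\Big[\int_{N_i}(g_i+K_iu)\varphi_m\,dS-\mathcal{E}_i(u,\varphi_m)\Big]\prod_{l\ne m}\<u,\varphi_l\>.
\]
Hence
\[
1_{J(t)=i}Y(t)-1_{J(0)=i}Y(0)=\int_0^t1_{J(s)=i}Y'(s)\,ds+\int_{(0,t]}Y(s)\,d1_{J(s)=i}.
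\]
The process $1_{J(t)=i}-\int_0^tq_{J(s)i}\,ds$ is a martingale and $Y$ is predictable. The last integral therefore has expectation $\sum_jq_{ji}\int_0^t\E[1_{J(s)=j}Y(s)]\,ds$. By \eqref{bound} and \eqref{energy}, Fubini's theorem applies to the first integral. Taking expectations gives (H3).

\emph{Uniqueness for the hierarchy.} Suppose that two solutions agree at level $M-1$, and let $w_i$ be their difference at level $M$. Let $W_i$ be the space of functions in $H^1(U^M)$ that lie in $V_i$ in each variable, for a.e.\ value of the others. By (H2), $w_i\in L^2(0,T;W_i)$.

Products of elements of $V_i$ span a dense subspace of $W_i$. To see this, take an orthonormal basis of $L^2(U)$ that is orthogonal in $V_i$, and let $\Pi_n$ project onto its first $n$ elements. Such a basis exists because $V_i$ embeds densely and compactly in $L^2(U)$. The $\Pi_n$ are contractions that converge strongly to the identity on both spaces. So if $w\in W_i$, then $\Pi_n^{\otimes M}w\to w$ in $L^2(U^{M-1};V_i)$ with respect to each variable, and hence in $H^1(U^M)$.

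Consequently (H3) extends to all $\varphi\in W_i$, and $\partial_tw_i\in L^2(0,T;W_i')$. Let $X=\max_j\sup_{\bar U^M\times(0,T]}|w_j|$. In the equation for $w_i$, the terms containing $s_i$, $q_{ji}$ and $K_i^m$ are bounded by $CX$, and the terms containing $g_i$ have canceled. Test with $(\pm w_i-\kappa)_+\in W_i$, $\kappa\ge0$, and apply Lemma~\ref{sup} on the Lipschitz domain $U^M$. Since $w_i$ is continuous on $O_i^M$ and zero on the rest of $\bar U^M$, we obtain $X\le CT^{1/(Md+2)}X$. Thus $X=0$ for small $T$. Iteration in time and induction on $M$ complete the proof.
\end{proof}

We next recover the pointwise form of \cite[Theorem 1]{Law16}. Consider
\begin{equation}\label{nondiv}
\L_iu=\sum_{l,n}(a_i)_{ln}\partial_l\partial_nu+b_i\cdot\nabla u+s_iu.
\end{equation}
Partition $\partial U$ into a closed set $D_i$ and Borel sets $\Gamma_i^{\rm Neu}$, $\Gamma_i^{\rm Rob}$, and impose on them, respectively,
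\begin{equation}\label{bc}
u=G_i,\qquad\partial_\nu u=g_i^{\rm Neu},\qquad u(f_i(x),t)+h_i(x)\partial_\nu u(x,t)=g_i^{\rm Rob}(x).
\end{equation}
Interiors and edges of subsets of $\partial U$ are taken relative to $\partial U$.

\begin{theorem}[Pointwise form of the hierarchy]\label{classical}
Let $\partial U$ be $C^2$. Let $a_i$ be symmetric, positive definite and Lipschitz on $\bar U$, let $b_i,s_i$ be H\"older continuous, and let $G_i$ be Lipschitz. Let $f_i:\Gamma_i^{\rm Rob}\to\partial U$ be Borel, and let $g_i^{\rm Neu}$, $g_i^{\rm Rob}$, $1/h_i$ be bounded and Borel. Then \eqref{nondiv}--\eqref{bc} is a special case of \eqref{pde}. The moments are $C^{2,1}$ in $U^M\times(0,\infty)$ and satisfy \eqref{h1} pointwise. Moreover, if $t>0$ and $\hat x_m\in U^{M-1}$, then:
\begin{enumerate}[(i)]
\item equation \eqref{h2} holds for $x_m\in D_i$, and $v_i^M$ is continuous at $(x,t)$ if $x_m$ is interior to $D_i$;
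\item $\partial_{\nu_m}v_i^M=g_i^{\rm Neu}(x_m)v_i^{M-1}$ if $x_m$ is interior to $\Gamma_i^{\rm Neu}$ and $g_i^{\rm Neu}$ is H\"older near $x_m$;
\item $v_i^M(\dots,f_i(x_m),\dots)+h_i(x_m)\partial_{\nu_m}v_i^M=g_i^{\rm Rob}(x_m)v_i^{M-1}$ if $x_m$ is interior to $\Gamma_i^{\rm Rob}$, the functions $f_i,h_i,g_i^{\rm Rob}$ are H\"older near $x_m$, and $f_i(x_m)$ is not on the edge of $D_i$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some restriction on $h_i$ is needed for existence. For the heat equation on $(0,\pi)$, take $h=0$, $f(0)=\pi$ and $g^{\rm Rob}=0$ at the left end, with zero flux at the right end. Then $u(\pi,t)=\partial_xu(\pi,t)=0$, which forces $u\equiv0$ by Holmgren's theorem.
\end{remark}

\begin{proof}
Extend $\nu$ to a Lipschitz field on $\bar U$, and put $A_i=a_i+(a_i\nu)\nu^T-\nu(a_i\nu)^T$. The symmetric part of $A_i$ is $a_i$. So \eqref{nondiv} can be written in divergence form with matrix $A_i$ and a bounded drift. On $\partial U$ we have $\nu\cdot A_i\nabla u=\omega_i\partial_\nu u$, where $\omega_i=\nu\cdot a_i\nu>0$. Thus \eqref{bc} has the form \eqref{pde}, with $g_i=\omega_ig_i^{\rm Neu}$ and $\mu_i=0$ on $\Gamma_i^{\rm Neu}$, and with $g_i=\omega_ig_i^{\rm Rob}/h_i$ and $\mu_i(x,\cdot)=-(\omega_i/h_i)\delta_{f_i(x)}$ on $\Gamma_i^{\rm Rob}$.

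We have seen that (H3) holds for all $\varphi\in W_i$. So $v_i^M$ is a bounded weak solution of a scalar equation on $U^M$ with bounded forcing and bounded flux. By (R1), it is H\"older continuous near interior points and near points with one coordinate in $N_i$ and the others in $U$. The forcing is then locally H\"older, and (R2) gives the interior statement.

Part (i) follows from (H2), from the Dirichlet case of (R1) applied to $u$, and from bounded convergence. In (ii) and (iii), the right side of \eqref{h3} is H\"older near $(x,t)$. For the non-local term, this follows from the previous paragraph if $f_i(x_m)\in N_i$, and from \eqref{h2} if $f_i(x_m)$ is interior to $D_i$. Now (R3) shows that \eqref{h3} holds pointwise.
\end{proof}

\subsection{Examples}

\begin{example}[Gated window]\label{window}
Let $d\ge2$, let $\partial U$ be $C^2$, and let $\L_0=\L_1=\Delta$ and $u_0=1$. In state $1$ the whole boundary reflects. In state $0$ a window $D_0$ absorbs and the rest reflects. We take $D_0$ to be the closure of an open subset of $\partial U$, with a nonempty edge. Theorems~\ref{main} and~\ref{classical} apply.

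Assumption 1 of \cite{Law16} fails here. Indeed, $u\ge0$ by Lemma~\ref{sup}, so $u$ dominates the solution with a fully absorbing boundary. Hopf's lemma then gives $u(x,t)\ge c(t)\operatorname{dist}(x,\partial U)$ with $c(t)>0$. Suppose that $u(\cdot,t)\in C^1(\bar U)$ at a time $t$ when the window is open and $J$ does not jump. At an edge point, continuity from $D_0$ gives $u=0$ and continuity from $N_0$ gives $\partial_\nu u=0$. This contradicts the lower bound.
\end{example}

\begin{example}[Thermostat]\label{thermo}
Let $k>0$, and let $\xi(t)\in\{1,-1\}$ change sign at rate $\alpha$. Following \cite[Example 3]{Law16}, suppose that $\partial_tu=\partial_x^2u$ on $(0,\pi)$ and
\begin{equation}\label{tbc}
\partial_xu(0,t)=k\,1_{\xi(t)=1}\,u(\pi,t),\qquad\partial_xu(\pi,t)=-k\,1_{\xi(t)=-1}\,u(0,t).
\end{equation}
Theorems~\ref{main} and~\ref{classical} give all the moment equations for this model. The two assumptions left open in the appendix of \cite{Law16} also hold. Since $u$ solves the heat equation in the interior across the jump times, Assumption 5 follows from \eqref{bound} and interior derivative estimates. For Assumption 6, let $p_t$ be the Neumann heat kernel. Duhamel's formula reads
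\begin{multline*}
u(x,t)=\int_0^\pi p_t(x,y)u_0(y)\,dy\\
-k\int_0^t\big[1_{\xi(s)=1}\,p_{t-s}(x,0)u(\pi,s)+1_{\xi(s)=-1}\,p_{t-s}(x,\pi)u(0,s)\big]\,ds.
\end{multline*}
The functions $s\mapsto|\partial_xp_s(x,0)|$ and $s\mapsto|\partial_xp_s(x,\pi)|$ are the exit time densities at the two ends for a diffusion started at $x$. Their integrals sum to one. Hence
\[
|\partial_xu(x,t)|\le Ct^{-1/2}\|u_0\|_\infty+k\sup_{s\le t}\|u(s)\|_\infty,
\]
which is a deterministic bound by \eqref{bound}.
\end{example}

\section{Pathwise perspective}\label{paths}

\subsection{Almost sure blowup of the thermostat}

We continue with Example~\ref{thermo}, now allowing any $u_0\in H:=L^2(0,\pi)$. If $k>4/\pi$, define $\lambda=\zeta^2$, where $\zeta>0$ is the unique root of
\[
\zeta\coth(\pi\zeta/2)=k/2.
\]

\begin{theorem}[Sharp threshold for blowup]\label{blowup}
\leavevmode
\begin{enumerate}[(a)]
\item If $k\le4/\pi$, then $\|u(t)\|$ is nonincreasing along every path. If $k<4/\pi$, it decays exponentially.
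\item Let $k>4/\pi$ and $\eps>0$. For all sufficiently large $\alpha$, there is a deterministic $\gamma(\alpha)\in[\lambda-\eps,\lambda]$ such that for every nonzero $u_0\in H$,
\[
\lim_{t\to\infty}\frac1t\log\|u(t)\|=\gamma(\alpha)\qquad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Each of the two boundary conditions in \eqref{tbc} is stable on its own when $k<k_c\approx5.6$ \cite{GM97,Law16}. Thus fast switching between two stable problems causes almost sure blowup exactly when $4/\pi<k<k_c$. For the value $k=3$ simulated in \cite{Law16}, we have $\lambda\approx2.16$.
\end{remark}

\begin{remark}
The number $4/\pi$ is the instability threshold of the averaged problem, so fast switching heuristics such as those in \cite{Law18} lead one to expect it. The difficulty is that atypical stretches of $\xi$ occur infinitely often, and they can turn the solution toward modes that decay arbitrarily fast.
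\end{remark}

Call a measurable function $\eta:[0,\infty)\to[-1,1]$ a \emph{signal}. On $H^1(0,\pi)$, define
\begin{align*}
\A(u,\chi)&=\int_0^\pi u'\chi'\,dx+\frac k2\big[u(\pi)\chi(0)+u(0)\chi(\pi)\big],\\
\B(u,\chi)&=\frac k2\big[u(\pi)\chi(0)-u(0)\chi(\pi)\big].
\end{align*}
By Lions' theorem, the equation
\begin{equation}\label{signal}
\<\partial_tu,\chi\>+\A(u,\chi)+\eta(t)\B(u,\chi)=0,\qquad\chi\in H^1(0,\pi),
\end{equation}
defines solution operators $S_\eta(t)$ on $H$. The thermostat is the case $\eta=\xi$. Since $\B$ is antisymmetric,
\begin{equation}\label{identity}
\frac12\frac{d}{dt}\|u\|^2=-\A(u,u)=-\|\partial_xu\|^2-\frac k4\big(u(0)+u(\pi)\big)^2+\frac k4\big(u(0)-u(\pi)\big)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{blowup}(a)]
We have $(u(0)-u(\pi))^2\le\pi\|\partial_xu\|^2$. So $\A$ is nonnegative if $k\le4/\pi$ and coercive if $k<4/\pi$. Apply \eqref{identity}.
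\end{proof}

From now on $k>4/\pi$. The generator of the self-adjoint semigroup $S_0(t)$ has compact resolvent. It has the eigenvalue $\lambda>0$, with unit eigenfunction $\phi$ proportional to $\sinh(\zeta(x-\pi/2))$. All other eigenvalues are nonpositive, because $\A\ge0$ on the hyperplane $u(0)=u(\pi)$. By \eqref{identity},
\begin{equation}\label{upper}
\|S_\eta(t)\|\le e^{\lambda t}\qquad\text{for every signal }\eta.
\end{equation}
Signals on $[0,T]$ form a compact space in the weak-$*$ topology, which is metrized by $d_T(\eta,\eta')=\sup_{t\le T}|\int_0^t(\eta-\eta')\,ds|$. The proof of part (b) rests on three deterministic lemmas.

\begin{lemma}\label{cont}
Let $T>0$. The map $(\eta,v)\mapsto S_\eta(T)v$ is continuous into $H$ when signals carry the metric $d_T$ and the unit ball of $H$ carries the weak topology. In particular, its range is compact, and $\eta\mapsto S_\eta(T)$ is continuous in operator norm.
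\end{lemma}

\begin{proof}
Let $\eta_n\to\eta$ and $v_n\rightharpoonup v$. By \eqref{identity} and \eqref{signal}, the solutions $u_n$ are bounded in $L^2(0,T;H^1)$ and their time derivatives are bounded in $L^2(0,T;(H^1)')$. By the Aubin--Lions lemma, a subsequence converges strongly in $L^2(0,T;C[0,\pi])$. We can therefore pass to the limit in \eqref{signal}. The limit is $u=S_\eta(\cdot)v$, and $u_n(T)\rightharpoonup u(T)$. Along a further subsequence, $u_n(s)\to u(s)$ in $H$ for some $s<T$. Integrating \eqref{identity} over $[s,T]$ and using weak lower semicontinuity gives $\limsup\|u_n(T)\|\le\|u(T)\|$. Hence the convergence is strong. The last assertion follows from uniform continuity on a compact space.
\end{proof}

The next lemma rules out fast decay for one particular solution, $u^*(t)=S_\eta(t)1$. The thermostat does not preserve positivity, but it does preserve the sign of a $2\times2$ determinant of solutions. This is a continuum analogue of a known feature of negative cyclic feedback systems \cite{MPS}.

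\begin{lemma}\label{area}
Let $\eta$ be any signal.
\begin{enumerate}[(i)]
\item For each $v\in H$, we have $\|u^*(t)\|\operatorname{dist}(S_\eta(t)v,\R u^*(t))\le\sqrt\pi\,e^{\lambda t}\|v\|$.
\item There is $c_0\in(0,1]$, depending only on $k$, such that $\|u^*(t+1)\|\ge c_0\|u^*(t)\|$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=S_\eta(\cdot)v$ and $w(x,y,t)=u(x,t)u^*(y,t)-u^*(x,t)u(y,t)$. In this proof, norms of $w$ are taken on the triangle $\T=\{0<x<y<\pi\}$, so that
\begin{equation}\label{par}
\|w\|=\|u^*\|\operatorname{dist}(u,\R u^*).
\end{equation}
On the square, $w$ solves the weak equation obtained by applying $\A+\eta\B$ in each variable and adding. Test it with $w$. The terms with $\B$ vanish. Since $w$ is antisymmetric, its eigenfunction expansion has no $\phi\otimes\phi$ term, and each remaining sum of two eigenvalues is at most $\lambda$. Thus $\|w(t)\|\le e^{\lambda t}\|w(0)\|$, which proves (i).

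For (ii), take $v=\cos x$. Then $w(0)=h:=\cos x-\cos y$, which is positive on $\T$. Let $\chi\in H^1(\T)$ vanish on the diagonal. Testing with its antisymmetric extension gives
\begin{multline}\label{tri}
\<\partial_tw,\chi\>+\int_\T\nabla w\cdot\nabla\chi\\
=\frac k2\int_0^\pi\big[(1+\eta)\,w(y,\pi)\chi(0,y)+(1-\eta)\,w(0,y)\chi(y,\pi)\big]\,dy.
\end{multline}
Both coefficients on the right are nonnegative. Take $\chi=-w_-$, where $w_-=\max(-w,0)$. The right side is then at most $C\|w_-\|_{L^2(\partial\T)}^2\le\|\nabla w_-\|^2+C\|w_-\|^2$. By Gronwall's inequality, $w\ge0$ on $\T$.

Next take $\chi=h$, which is a Neumann eigenfunction of $-\Delta$ on the square with eigenvalue $1$. The right side of \eqref{tri} is nonnegative, so $m(t)=\int_\T wh$ satisfies $m'\ge-m$. In particular, $m>0$.

Finally, $\chi=w$ gives $(\|w\|^2)'\le-\|\nabla w\|^2+C_1\|w\|^2$. There is a constant $C_2$ such that
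\[
(C_1+4)\|z\|^2\le\|\nabla z\|^2+C_2\Big(\int_\T zh\Big)^2\qquad\text{for all nonnegative }z\in H^1(\T).
\]
Otherwise Rellich's theorem would produce $z\ge0$ with $\|z\|=1$ and $\int_\T zh=0$. It follows that $R=\|w\|^2/m^2$ satisfies $R'\le-2R+C_2$, so $R$ is bounded uniformly in $t$ and $\eta$. Therefore
\[
\|h\|\,\|w(t+1)\|\ge m(t+1)\ge e^{-1}m(t)\ge c\|w(t)\|.
\]
By \eqref{upper}, the distance in \eqref{par} grows by a factor of at most $e^\lambda$ in unit time. This proves (ii).
\end{proof}

\begin{lemma}\label{control}
For every nonzero $v\in H$ and every $\delta\in(0,1]$, there is a signal $\eta$ with $|\eta|\le\delta$, vanishing outside $[0,1]$, such that $\<S_\eta(1)v,\phi\>\ne0$.
\end{lemma}

\begin{proof}
Let $u^\pm=S_{\pm\delta}(\cdot)v$. If $\<u^\pm(t),\phi\>\ne0$ for some sign and some $t\le1$, take $\eta=\pm\delta1_{[0,t]}$. Suppose instead that both inner products vanish on $[0,1]$. Since $\phi(\pi)=-\phi(0)\ne0$, equation \eqref{signal} with $\chi=\phi$ gives $u^\pm(0,t)+u^\pm(\pi,t)=0$ for a.e.\ $t\le1$. The difference $z=u^+-u^-$ satisfies
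\[
\<\partial_tz,\chi\>+\A(z,\chi)+\delta\B(u^++u^-,\chi)=0.
\]
The form $\B$ vanishes on any two functions that each take opposite values at the endpoints. Taking $\chi=z$ and using Gronwall's inequality, we get $z=0$. Then $\B(u^+,\chi)=0$ for all $\chi$, so $u^+$ vanishes at both endpoints. By \eqref{signal}, $u^+$ now solves the heat equation with homogeneous Neumann conditions. If $v=\sum_nc_n\cos nx$, then $\sum_nc_ne^{-n^2t}=u^+(0,t)=0$ for $0<t<1$. Hence $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blowup}(b)]
We may assume that $3\eps<\lambda$. We first treat $u^*$, by comparing the probabilities of leaving and of entering a cone around $\phi$, in the spirit of Freidlin and Wentzell \cite{FW}. We then pass to general initial data by an irreducibility argument of the kind introduced by Furstenberg \cite{Fur}.

\emph{Leaving the cone.} Let $\C=\{v:|\<v,\phi\>|\ge e^{-\eps/4}\|v\|\}$. The operator $S_0(1)$ multiplies the $\phi$ component by $e^\lambda>1$ and does not expand the orthogonal component. So it maps the unit vectors of $\C$ to vectors of norm at least $e^{\lambda-\eps/4}$ whose distance from the complement of $\C$ is bounded below. By Lemma~\ref{cont}, there is $r\in(0,1]$ such that
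\begin{equation}\label{good}
d_1(\eta,0)\le r,\ v\in\C\quad\Longrightarrow\quad S_\eta(1)v\in\C,\quad\|S_\eta(1)v\|\ge e^{\lambda-\eps/2}\|v\|.
\end{equation}
Call $[n,n+1]$ \emph{bad} if $d_1(\xi(n+\cdot),0)>r$. By Lemma~\ref{tele}(i) in the Appendix, for large $\alpha$ this has conditional probability at most $p=2e^{-\alpha r^2/16}$ given the past.

\emph{Entering the cone.} Let $\K$ be the set of unit vectors of the form $S_\eta(1)v$, where $\eta$ is any signal and $\|v\|\le1/c_0$. By Lemma~\ref{cont}, $\K$ is compact. By Lemma~\ref{area}(ii), $u^*(n)/\|u^*(n)\|\in\K$ for all $n\ge1$.

Put $\delta=r/8$. For $v\in\K$, take the signal $\eta$ from Lemma~\ref{control}. Since $\eta$ vanishes after time $1$, the vector $S_\eta(T)v$ lies in the interior of $\C$ for some integer $T\ge1$. The same holds on a compact neighborhood of $v$ in $\K$, and it remains true for larger $T$. By compactness and Lemma~\ref{cont}, there are an integer $T$ and a number $r'>0$, both independent of $\alpha$, with the following property. For each $v\in\K$, one of finitely many such signals $\eta$ satisfies
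\[
d_T(\eta',\eta)<r'\quad\Longrightarrow\quad S_{\eta'}(T)v\in\C.
\]
By Lemma~\ref{tele}(ii), for large $\alpha$ and all $n\ge1$, the conditional probability that $u^*((n+1)T)\in\C$ given the past up to time $nT$ is at least $q=\frac14e^{-\alpha r^2/32}$. Crucially, $p/q\to0$ as $\alpha\to\infty$.

\emph{Growth of $u^*$.} Let $X_n$ be the indicator that $u^*(nT)\notin\C$, and let $\mathcal F_t$ be the filtration of $\xi$. The two previous steps give
\[
\E[X_{n+1}\mid\mathcal F_{nT}]\le(1-q)X_n+Tp.
\]
By the strong law for bounded martingale differences, $\limsup_NN^{-1}\sum_{n\le N}X_n\le Tp/q$ almost surely. Similarly, the blocks $[nT,(n+1)T]$ that contain a bad interval have upper density at most $Tp$. So, outside a set of blocks of upper density at most $f=Tp/q+Tp$, the norm of $u^*$ is multiplied by at least $e^{(\lambda-\eps/2)T}$, by \eqref{good}. On every block it is multiplied by at least $c_0^T$. Since $f\to0$ as $\alpha\to\infty$, for all large $\alpha$ we have
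\begin{equation}\label{star}
\liminf_{n\to\infty}\frac1n\log\|u^*(n)\|\ge(1-f)(\lambda-\eps/2)+f\log c_0>\lambda-\eps\qquad\text{almost surely.}
\end{equation}
Fix such an $\alpha$.

\emph{A dichotomy.} In this step $C$ is a finite random constant. For $v\in H$, write $S_\xi(n)v=\ell_n(v)u^*(n)+\rho_n$ with $\rho_n\perp u^*(n)$. Lemma~\ref{area}(i) and \eqref{star} give $\|\rho_n\|\le Ce^{\eps n}\|v\|$. By \eqref{upper},
\[
|\ell_{n+1}(v)-\ell_n(v)|\le\frac{e^\lambda\|\rho_n\|}{\|u^*(n+1)\|}\le Ce^{(2\eps-\lambda)n}\|v\|.
\]
Thus $\ell_n$ converges to a bounded linear functional $\ell$ with $\ell(1)=1$. Using \eqref{upper} again,
\begin{equation}\label{dich}
\|S_\xi(n)v-\ell(v)u^*(n)\|\le Ce^{2\eps n}\|v\|.
\end{equation}
Since $2\eps<\lambda-\eps$, the ratio $\|S_\xi(n)\|/\|u^*(n)\|$ is bounded above and below. For stationary $\xi$, Kingman's subadditive ergodic theorem shows that $n^{-1}\log\|S_\xi(n)\|$ converges almost surely to a constant $\gamma(\alpha)$. Both initial states have positive stationary probability, so this holds for either one. By \eqref{upper} and \eqref{star}, $\gamma(\alpha)\in[\lambda-\eps,\lambda]$.

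By \eqref{dich}, the solution with initial value $v$ has growth rate $\gamma(\alpha)$ if $\ell(v)\ne0$, and growth rate at most $2\eps$ if $\ell(v)=0$. Non-integer times are covered by \eqref{upper}. It remains to show that $\P(\ell(u_0)=0)=0$ for each $u_0\ne0$.

\emph{Irreducibility.} Condition on $\xi(0)=1$; the other case is the same. For $\tau\in(0,\infty)^{2n}$, put
\[
P_n(\tau)=S_{-1}(\tau_{2n})S_1(\tau_{2n-1})\cdots S_{-1}(\tau_2)S_1(\tau_1),
\]
and let $Y_n$ be the closed span of all the vectors $P_n(\tau)u_0$. Let $\ell^{(n)}$ be the functional $\ell$ for the chain restarted at its $2n$-th jump. It has the same law as $\ell$ and is independent of the vector $\tau$ of the first $2n$ holding times. A time shift does not change growth rates. So, almost surely, $\ell(u_0)=0$ if and only if $\ell^{(n)}(P_n(\tau)u_0)=0$.

The semigroups $S_{\pm1}$ are associated with sectorial forms and are therefore analytic. Given $\ell^{(n)}$, the function $\tau\mapsto\ell^{(n)}(P_n(\tau)u_0)$ is real analytic, so it vanishes either identically or on a null set. Since $\tau$ has a density,
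\[
\P(\ell(u_0)=0)=\P(\ell=0\text{ on }Y_n)\qquad\text{for every }n.
\]
By strong continuity, $u_0\in Y_n\subset Y_{n+1}$ and $S_{\pm1}(t)Y_n\subset Y_{n+1}$. Let $Y$ be the closure of $\bigcup_nY_n$. Then $Y$ is invariant under both semigroups, and $\P(\ell(u_0)=0)=\P(\ell=0\text{ on }Y)$.

Every nonzero closed subspace that is invariant under both semigroups contains $\phi$. Indeed, piecewise constant signals with values $\pm1$ are $d_T$-dense, so by Lemma~\ref{cont} the subspace is invariant under every $S_\eta(T)$. By Lemma~\ref{control}, it contains a vector $v$ with $\<v,\phi\>\ne0$. It then contains $\lim_{t\to\infty}e^{-\lambda t}S_0(t)v=\<v,\phi\>\phi$.

Hence $\phi\in Y$. The semigroups $S_1$ and $S_{-1}$ are adjoint to each other, so $Y^\perp$ is also invariant under both. It cannot contain $\phi$, and therefore $Y=H$. Since $\ell(1)=1$, we conclude that $\P(\ell(u_0)=0)=0$.
\end{proof}

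\section{Discussion}

For uniformly elliptic problems on bounded Lipschitz domains, the moment hierarchy is valid without any a priori information on the random solution, and it determines the law of that solution at each time. The key point is that truncation above the Dirichlet data does not see which part of the boundary is absorbing. One estimate therefore controls all switching paths, as well as every level of the hierarchy.

The conditional theorem of \cite{Law16} also allows degenerate operators, unbounded domains and vanishing Robin coefficients $h_i$, when its assumptions can be checked. We do not treat those cases, nor the particle exit statistics studied there. For the thermostat, our compactness argument gives no explicit switching rate at which blowup begins.

\section*{Appendix}

The first estimate is a form of the truncation method of De Giorgi and Stampacchia.

\begin{lemma}\label{sup}
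Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $T\le1$, $\theta>0$ and $\beta,\Lambda\ge0$. Let $w\in C([0,T];L^2)\cap L^2(0,T;H^1)$ satisfy $w(0)\le\kappa_0$. Suppose that for each $\kappa\ge\kappa_0$ and $z=(w-\kappa)_+$, the function $\|z\|^2$ is absolutely continuous and
\[
\frac12\frac{d}{dt}\|z\|^2+\theta\|\nabla z\|^2\le\beta\int_\Omega|\nabla z|\,z+\Lambda\Big(\int_\Omega z+\int_{\partial\Omega}z\,dS\Big).
\]
Then $w\le\kappa_0+C\Lambda T^{1/(n+2)}$ almost everywhere, where $C=C(\Omega,\theta,\beta)$.
\end{lemma}

\begin{proof}
We have $\int_{\partial\Omega}z\,dS\le C\int_\Omega(|\nabla z|+z)$, and both $z$ and $\nabla z$ vanish a.e.\ outside $\{w>\kappa\}$. By Young's inequality, the right side of the hypothesis is at most
\[
\frac\theta2\|\nabla z\|^2+C\|z\|^2+C\Lambda^2|\{w(t)>\kappa\}|.
\]
Let $m(\kappa)$ be the measure of $\{w>\kappa\}$ in $\Omega\times(0,T)$. Gronwall's inequality gives
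\[
\sup_t\|z\|^2+\int_0^T\|z\|_{H^1}^2\,dt\le C\Lambda^2m(\kappa).
\]
With $p=2(n+2)/n$, the Gagliardo--Nirenberg inequality $\|z\|_{L^p}^p\le C\|z\|^{4/n}\|z\|_{H^1}^2$ yields
\[
(\kappa'-\kappa)^p\,m(\kappa')\le(C\Lambda)^p\,m(\kappa)^{p/2},\qquad\kappa'>\kappa\ge\kappa_0.
\]
Since $p/2>1$, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} shows that $m$ vanishes beyond $\kappa_0+C\Lambda\,m(\kappa_0)^{1/2-1/p}$. Finally, $m(\kappa_0)\le|\Omega|T$ and $1/2-1/p=1/(n+2)$.
\end{proof}

We quote three local regularity results. Let $B$ be a ball, and let $w$ be a bounded weak solution of $\partial_tw=\nabla\cdot(A\nabla w)+b\cdot\nabla w+F$ in $(\Omega\cap B)\times(t_1,t_2)$. Assume that $\Omega$ is Lipschitz, that $A$ is uniformly elliptic, and that $A,b,F$ are bounded.
\begin{enumerate}[(R1)]
\item Suppose that $\partial\Omega\cap B$ is empty, or that on it $w$ has either a bounded flux $\psi=\nu\cdot A\nabla w$ or time-independent Lipschitz Dirichlet data. Then $w$ is H\"older continuous on compact subsets of $(\bar\Omega\cap B)\times(t_1,t_2)$. The estimate depends only on the geometry, the ellipticity, and the bounds on $w$ and the data.
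\item If $A$ is Lipschitz, and both $F$ and the drift of the equation in non-divergence form are H\"older, then $w$ is $C^{2,1}$ in the interior \cite[Chapters III and IV]{LSU}.
\item If $\partial\Omega\cap B$ is $C^2$, $A$ is Lipschitz and the flux $\psi$ is H\"older in $(x,t)$, then $\nabla w$ is continuous up to $\partial\Omega\cap B$ and $\nu\cdot A\nabla w=\psi$ holds there pointwise \cite{Lie}.
\end{enumerate}
Statement (R1) is the interior estimate of \cite{AS}, combined with reflection. One flattens the boundary by a volume-preserving bi-Lipschitz map. A bounded flux is then absorbed into a term $\nabla\cdot F_1$ with $F_1$ bounded, and one reflects evenly. Dirichlet data are subtracted, and one reflects oddly.

The second estimate concerns the chain $\xi$, started from either state.

\begin{lemma}\label{tele}
\leavevmode
\begin{enumerate}[(i)]
\item If $0<r\le1$ and $\alpha\ge2/r$, then $\P(d_1(\xi,0)>r)\le2e^{-\alpha r^2/16}$.
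\item Let $\eta$ be a signal with $|\eta|\le\delta\le1/2$ that vanishes outside $[0,1]$. Let $T\ge1$ and $r'>0$. For all $\alpha$ above a threshold depending only on $T$ and $r'$, we have $\P(d_T(\xi,\eta)<r')\ge\frac14e^{-2\alpha\delta^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The martingale $Z_t=\xi(t)-\xi(0)+2\alpha\int_0^t\xi\,ds$ has jumps of size $2$ at rate $\alpha$. Since $e^x-1-x\le x^2$ for $|x|\le1$, the process $\exp(\sigma Z_t-4\alpha\sigma^2t)$ is a supermartingale for $|\sigma|\le1/2$. If $d_1(\xi,0)>r$, then $\sup_{t\le1}|Z_t|>\alpha r$. The maximal inequality with $\sigma=\pm r/8$ gives (i).

For (ii), let $\tilde\P$ be the law under which $\xi$ jumps at rate $\alpha(1-\eta(t)\xi(t))$. Under $\tilde\P$, the process $\xi(t)-\xi(0)+2\alpha\int_0^t(\xi-\eta)\,ds$ is a martingale with variance at most $8\alpha T$ on $[0,T]$. By Doob's inequality, the event $E=\{d_T(\xi,\eta)<r'\}$ has $\tilde\P(E)\ge1/2$ for large $\alpha$. The relative entropy of $\tilde\P$ with respect to $\P$ is
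\[
\alpha\,\tilde\E\int_0^T\big[(1-\eta\xi)\log(1-\eta\xi)+\eta\xi\big]\,dt\le\alpha\int_0^T\eta^2\,dt\le\alpha\delta^2.
\]
The entropy inequality gives $\tilde\P(E)\log(1/\P(E))\le\alpha\delta^2+\log2$, which proves (ii).
\end{proof}

\end{document}
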